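\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[unicode]{hyperref}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{The extent of an integrality phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"urnsinn, Radchenko and Zudilin showed that the recursions $nu_n=\sum_ip_i(n-i/2)u_{n-i}$ with odd polynomials $p_i$ create no denominators other than powers of~$2$. We extend this to a larger family, with an optimal bound for the power of~$2$, and give a second family that has no denominators at all. We then prove a converse: every additive family of integer polynomial kernels with such an integrality property lies in one of these two families or in one of four elementary ones.
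\end{abstract}

\maketitle

The Legendre polynomials, suitably rescaled, obey the recursion
\[
nu_n=2a(2n-1)u_{n-1}-4c(n-1)u_{n-2}\quad\text{for}\;n>0,\quad u_0=1,\;u_{-1}=0.
\]
Despite the repeated division by $n$ they lie in $\Z[a,c]$, as one sees from the generating function $(1-4az+4cz^2)^{-1/2}$. If $a$ is replaced by $n(n-1)-b$, the generating function diverges in general, and yet $u_n\in\Z[b,c]$. This was conjectured in the study of the H\"ormander--Bernhardsson function \cite[Conjecture~2]{BORS25}, and proved independently by Nguyen-Dang \cite{ND26} and by F\"urnsinn, Radchenko and Zudilin \cite{FRZ26}. The latter authors also found a general result \cite[Theorem~2]{FRZ26}: if $R$ is an integral domain of characteristic zero and $p_1,p_2,\ldots\in R[t]$ are odd, then the solution of
\begin{equation}
nu_n=\sum_{i=1}^np_i(n-i/2)\,u_{n-i}\quad\text{for}\;n=1,2,\dots,\quad u_0=1,
\label{frz}
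\end{equation}
lies in $R[\frac12]$. It is natural to ask what happens at the prime~$2$, and which other families of recursions behave in this way. In this note we answer the first question and, for additive families of polynomial kernels over~$\Z$, the second.

\section{Two families with integral solutions}
\label{s1}

In this section $R$ is an integral domain of characteristic zero, and sequences are defined in its fraction field.

\begin{theorem}
\label{th1}
Let $I\subseteq R$ be an ideal such that $v^2\in2I$ for all $v\in I$. Let $e,f\in R[t^2]$ and $S_1,S_2,\ldots\in I[t]$. Define $u_0=1$ and
\begin{equation}
nu_n=e(n)\sum_{i=1}^n(2n-i)\,S_i\big(n(n-i)\big)f(n-i)\,u_{n-i}\quad\text{for}\;n=1,2,\dots\,.
\label{rec1}
\end{equation}
Then $u_n\in I$ for all $n\ge1$.
\end{theorem}

Since $(n-i/2)^2=n(n-i)+i^2/4$, the statement about \eqref{frz} is the case in which $e=f=1$ and $I$ is the unit ideal of $R[\frac12]$. The ideal $I=2R$ is always admissible. With $S_1=2(t-b)$ and $S_2=-2c$ it gives the conjecture from \cite{BORS25}, which is proved in \cite{FRZ26} by a separate argument. Our proof is a weighted form of the quadratic identity of \cite{FRZ26}, applied directly to the coefficients.

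\begin{proof}[Proof of \autoref{th1}]
Put $k(n,m)=(n+m)S_{n-m}(nm)$ and $g=ef$. Define $y_0=1$ and
\[
nv_n=\sum_{m=0}^{n-1}k(n,m)y_m,\quad y_n=g(n)v_n\quad\text{for}\;n\ge1.
\]
Then $u_n=f(0)e(n)v_n$ for $n\ge1$, so it suffices to show that $v_n\in I$. Multiplying the recursion by $y_{r-n}$ and summing over $n=1,\dots,r$ we obtain
\begin{equation}
rv_r+\sum_{n=1}^{r-1}n\,g(r-n)\,v_nv_{r-n}
=\sum_{\substack{l,m\ge0\\ l+m<r}}k(r-l,m)\,y_ly_m.
\label{quad}
\end{equation}
Assume that $v_1,\dots,v_{r-1}\in I$. With $i=r-l-m$ we have
\[
k(r-l,m)\equiv(m-l)S_i(-lm)\pmod{rI}.
\]
The latter expression is antisymmetric in $l,m$ and vanishes for $l=m$, so the right-hand side of \eqref{quad} lies in $rI$. On the left we pair $n$ with $r-n$, and $ng(r-n)+(r-n)g(n)\in rR$ because $g$ is even. For even $r$ there remains the term $\frac r2g(\frac r2)v_{r/2}^2$, which lies in $rI$ by the hypothesis on~$I$. Hence $v_r\in I$.
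\end{proof}

\begin{remark}
The hypothesis on $I$ is necessary: for $e=f=1$, $S_1=v$ and $S_2=0$ we get $u_2=3v^2/2$.

The theorem also gives the optimal power of~$2$. Let $e,f\in\Z[t^2]$, and let the coefficients of the $S_i$ be indeterminates $c_1,c_2,\dots$\,. Take for $R$ the additive group generated by the monomials $\prod_jc_j^{k_j}/2^{\ord_2k_j!}$, which is a ring, and for $I$ the span of the non-constant ones. The hypothesis holds because $\binom{2k}k$ is even for $k>0$. Thus the denominator of the coefficient of $\prod_jc_j^{k_j}$ in $u_n$ divides $\prod_j2^{\ord_2k_j!}$. For $e=f=1$ and $S_i=c_i$ this bound is attained by every monomial: the generating function is $(1-2\sum_ic_iz^i)^{-1/2}$, and the coefficient equals $(2\sum_jk_j-1)!!/\prod_jk_j!$.
\end{remark}

The three numbers $i$, $n-i$ and $-n$ sum to zero, and the coefficients in \eqref{frz} are antisymmetric in the last two. Antisymmetry in the first and the last leads to another family.

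\begin{theorem}
\label{th2}
Let $N,a_1,a_2,\ldots\in R$ and $W\in R[s,t]$. Define $u_0=1$ and
\[
nu_n=\sum_{i=1}^na_i\,(n+i)\big(N+ni\,W(n-i,ni)\big)u_{n-i}\quad\text{for}\;n=1,2,\dots\,.
\]
Then $u_n\in R$ for all $n\ge0$.
\end{theorem}

For example, $nu_n=a(n+1)^2u_{n-1}+b(n+2)(2n+1)u_{n-2}$ generates
\[
1,\quad 4a,\quad 18a^2+10b,\quad 96a^3+100ab,\quad 600a^4+868a^2b+135b^2,\quad\dots\,.
\]

\begin{proof}[Proof of \autoref{th2}]
The case $N=0$ is clear. Otherwise put $b_0=1$, $b_i=-Na_i$ for $i\ge1$, and $E(m,t)=N+tW(m,t)$. The recursion becomes
\[
\sum_{i+m=n}b_i(n+i)E(m,ni)\,u_m=0\quad\text{for}\;n\ge0.
\]
Multiplying by $b_{r-n}$ and summing over $n=0,\dots,r$ gives
\[
\sum_{i+j+m=r}b_ib_jc_{ij}u_m=0,\quad\text{where}\;c_{ij}=(r-j+i)E\big(m,(r-j)i\big).
\]
Here $c_{ij}\equiv(i-j)E(m,-ij)\pmod{rR}$, so $c_{ii}$ and $c_{ij}+c_{ji}$ lie in $rR$. The term $i=j=0$ equals $rNu_r$, and $b_ib_j\in NR$ in all other terms. For $r\ge1$, division by $rN$ expresses $u_r$ as an $R$-linear combination of $u_0,\dots,u_{r-1}$.
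\end{proof}

\section{A general converse statement}
\label{s2}

We call a polynomial $K(n,m)$ a \emph{kernel}, and consider the recursions
\begin{equation}
nu_n=\sum_{i=1}^nK_i(n,n-i)\,u_{n-i}\quad\text{for}\;n=1,2,\dots,\quad u_0=1,
\label{gen}
\end{equation}
in which the kernels $K_i$ are chosen freely from a given additive group, as they are in \eqref{frz}. Inside a kernel, $i$ stands for $n-m$.

\begin{theorem}
\label{main}
For an additive subgroup $\cK\subseteq\Z[n,m]$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item There is an integer $M\ge1$ such that the solution of \eqref{gen} lies in $\Z[1/M]$ for all $K_1,K_2,\ldots\in\cK$.
\item For each choice of $K_1,K_2,\ldots\in\cK$, only finitely many primes occur in the denominators of the solution.
\item The group $\cK$ is contained in a group of one of the following types\textup:
\[
\begin{array}{lll}
1. & n\,\Z[n,m]; & \\[2pt]
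2. & m\,\Z[n,m]; & \\[2pt]
3. & (\alpha n+\beta m)\,\Z[i], & \alpha,\beta\in\Z,\;\alpha+\beta\ne0;\\[2pt]
4. & e(n)f(m)(n+m)\,\Z[i,nm], & e,f\in\Z[t^2];\\[2pt]
5. & (n+i)\big(N+ni\,W(m,ni)\big)\,\Z[i], & N\in\Z,\;W\in\Z[s,t];\\[2pt]
6. & (m-i)\big(N+mi\,W(n,mi)\big)\,\Z[i],\quad & N\in\Z,\;W\in\Z[s,t].
\end{array}
\]
\end{enumerate}
\end{theorem}

The kernels of \eqref{frz}, with denominators cleared, are of type~4 with $e=f=1$.

For kernels $K_1,\dots,K_k\in\Q[n,m]$ define the rational function
\[
\Phi(K_1,\dots,K_k;x)=\sum_{\sigma\in\mathfrak S_k}
\frac{\prod_{j=1}^kK_{\sigma(j)}(s_j,s_{j-1})}{s_1\cdots s_{k-1}},
\quad s_j=x_{\sigma(1)}+\dots+x_{\sigma(j)},
\]
where $s_0=0$. It can be restricted to the hyperplane $\Sigma_k$ given by $x_1+\dots+x_k=0$. We call $K$ \emph{balanced} if $\Phi(K,\dots,K;x)$ vanishes on $\Sigma_k$ for every $k\ge2$. We deduce \autoref{main} from the following statement, proved in Section~\ref{s3}.

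\begin{theorem}
\label{bal}
A balanced kernel either lies in $\Q[i]$ or is of one of the types $1$--$6$, with $\Z$ replaced by~$\Q$.
\end{theorem}

\begin{proof}[Proof of \autoref{main}]
Assume (iii). In type~1 the factor $n$ cancels, and in type~2 we have $u_n=0$ for $n\ge1$. Types 4 and 5 are covered by Theorems \ref{th1} and~\ref{th2}. In types 3 and~6, $K_i(n,n-i)$ is an integer $a_i$ times a fixed kernel; put $A=\sum_ia_iz^i$. In type~3 the generating function is
\[
\big(1-(\alpha+\beta)A\big)^{-\alpha/(\alpha+\beta)}\in\Z[1/(\alpha+\beta)][[z]].
\]
In type~6 it is $1-NA$, because for this sequence the terms $i$ and $n-i$ of \eqref{gen} cancel when $0<i<n$. This proves (i), which clearly implies (ii).

Now assume (ii). We claim that
\begin{equation}
\Phi(J_1,\dots,J_k;x)=0\;\;\text{on}\;\Sigma_k\quad\text{for all}\;k\ge2\;\text{and}\;J_1,\dots,J_k\in\cK.
\label{mixed}
\end{equation}
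Suppose that this fails for $J_1,\dots,J_k$, and that $K_1,\dots,K_D$ have been chosen for some $D\ge1$. Take distinct integers $i_1,\dots,i_{k-1}>D$ such that $\Phi$ is non-zero at the point of $\Sigma_k$ with these first coordinates. For a large prime $p$ put $i_k=p-i_1-\dots-i_{k-1}$; then $\Phi(i_1,\dots,i_k)$ is a $p$-adic unit. Set $K_{i_j}=\eps_jJ_j$, and $K_i=0$ for the other $i\in(D,p]$.

Iterating \eqref{gen} writes $pu_p$ as a sum over the compositions of~$p$. It is a polynomial in $\eps_1,\dots,\eps_k$ with $p$-integral coefficients and of degree less than $p$ in each variable. The coefficient of $\eps_1\cdots\eps_k$ is $\Phi(i_1,\dots,i_k)$. Hence for suitable integers $\eps_j$ the prime $p$ divides the denominator of~$u_p$. Replacing $D$ by $p$ and repeating, we contradict (ii). This proves \eqref{mixed}.

Multiplying $J_j$ by $h(i)$ multiplies $\Phi$ by $h(x_j)$. Therefore \eqref{mixed} extends to the $\Q[i]$-module $V$ generated by $\cK$, and every element of $V$ is balanced. Suppose that $\cK$ lies in neither of the groups 1 and~2. Then $V$ is spanned by the set $V'$ of its elements divisible by neither $n$ nor~$m$. For $k=2$, equation \eqref{mixed} reads $J_1(t,0)J_2(0,t)=J_2(-t,0)J_1(0,-t)$. So the rational function
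\begin{equation}
c(t)=\frac{K(0,-t)}{K(t,0)}
\label{c}
\end{equation}
is even and is the same for all $K\in V'$. The value $c(0)$ is $1$ for $K\in\Q[i]$, and it is $-\beta/\alpha$, $-1$, $\frac12$, $2$ in types 3, 4, 5, 6, respectively. A kernel of type~3 with $-\beta/\alpha=-1$, $\frac12$ or $2$ is also of type 4, 5 or~6, respectively. We apply \autoref{bal} in each case.

If $c(0)=1$, then $0\ne\cK\subseteq\Z[i]$. A single non-zero term $K_i=h(i)$ gives the generating function $\exp(h(i)z^i/i)$, contrary to (ii). If $c(0)\notin\{1,-1,\frac12,2\}$, all $K\in V'$ are of type~3 with the same ratio $\alpha:\beta$.

If $c(0)=-1$, all $K\in V'$ are of type~4 with $f/e$ proportional to~$c$. We may take $e,f$ coprime, because $g(n)g(m)\in\Q[i,nm]$ for even~$g$. Up to constants they are then independent of~$K$.

If $c(0)=\frac12$ or $2$, each $K\in V'$ is $h(i)T$, where $T$ is a fixed factor of type 5 or~6 with $N=1$. Thus $T=m$ for $i=0$, and $T$ changes sign when $i$ is exchanged with $i'$, where $i'=-n$ in type~5 and $i'=m$ in type~6. Let $T_1,T_2$ be two such factors. A non-zero $\Q[i]$-multiple of $T_1+iT_2$ lies in $V'$, so $T_1+iT_2=h(i)T_3$ for a third such factor $T_3$ and a rational function~$h$. The exchange gives $T_1+i'T_2=h(i')T_3$, whence
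\[
(i-i')T_2=\big(h(i)-h(i')\big)T_3.
\]
Setting $i=0$ in these identities we find $h(t)=1+t$, and then $T_1=T_2=T_3$.

Finally, we scale the fixed factors to be primitive and use Gauss's lemma to pass from $\Q$ to~$\Z$.
\end{proof}

\section{Balanced kernels}
\label{s3}

We work with power series in finitely many parameters $\lambda,\eps,\eps_1,\eps_2,\dots$ whose coefficients are finite linear combinations of the $z^x$, $x\in\CC$. Such a series is \emph{small} if it vanishes when all parameters do. Let $\theta z^x=xz^x$, and let $\langle\,\cdot\,\rangle$ denote the coefficient of~$z^0$. For a small $\nu$ independent of $z$, the symbol $z^\nu$ satisfies $\theta z^\nu=\nu z^\nu$.

Let $\rho=\sum_{k\ge1}\rho_k$, where $\rho_k[a]$ is a homogeneous polynomial of degree $k$ in $a,\theta a,\theta^2a,\dots$ with constant coefficients. As in the symbolic method of Gelfand and Dickey \cite{GD75}, there are symmetric polynomials $r_k$ such that
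\[
\rho_k\Big[\sum_xa_xz^x\Big]=\frac1{k!}\sum_{x_1,\dots,x_k}r_k(x_1,\dots,x_k)\,a_{x_1}\cdots a_{x_k}z^{x_1+\dots+x_k}.
\]
Consequently, if $r_k$ vanishes at the generic points of $\Sigma_k$ for each $k\ge2$, then
\begin{equation}
\langle\rho[a]\rangle=\langle\rho_1[a]\rangle\quad\text{for all small}\;a.
\label{pol}
\end{equation}

\begin{proof}[Proof of \autoref{bal}]
Let $K\notin\Q[i]$ be balanced and divisible by neither $n$ nor~$m$. Removing a factor in $\Q[i]$ keeps $K$ balanced, so we assume that it has no non-constant factor of this kind. In particular, $\tau(t)=K(t,t)$ is non-zero. The function $c$ in \eqref{c} is even, by the condition for $k=2$. Write $K(x+y,y)=\sum t_{jl}x^jy^l$ and
\[
B(a,F)=\sum t_{jl}\,(\theta^ja)(\theta^lF),\quad\text{so that}\quad B(z^x,z^y)=K(x+y,y)z^{x+y}.
\]

\smallskip\noindent
\emph{Step \textup1. The exponent of a differential equation.}
For small $a$ consider
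\begin{equation}
\theta F=B(a,F).
\label{de}
\end{equation}
In terms of $\rho=\theta F/F$ this reads $\rho=\sum t_{jl}(\theta^ja)\,(\theta+\rho)^l1$. Iteration gives a unique small solution $\rho[a]$, of the form considered above, with $\rho_1[a]=K(\theta,0)a$. Thus \eqref{de} has the solution $z^\nu\exp\theta^{-1}(\rho-\nu)$, where $\nu=\langle\rho[a]\rangle$.

Take $a=\sum_{j=1}^k\eps_jz^{x_j}$ with generic $x$, and work modulo all $\eps_j^2$. For $J\subseteq\{1,\dots,k\}$ write $x_J=(x_j)_{j\in J}$ and $s_J=\sum_{j\in J}x_j$. Then \eqref{de} is solved by
\[
F=1+\sum_{J\ne\varnothing}\frac{\Phi(K,\dots,K;x_J)}{s_J}\,z^{s_J}\prod_{j\in J}\eps_j.
\]
Since $\rho=\theta\log F$, the difference $r_k-\Phi(K,\dots,K;x)$ is $x_1+\dots+x_k$ times a rational function whose denominator involves only the $s_J$ with $|J|<k$. So $r_k$ vanishes on $\Sigma_k$ for $k\ge2$, and \eqref{pol} gives
\begin{equation}
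\nu=\tau(0)\langle a\rangle\quad\text{for all small}\;a.
\label{nu}
\end{equation}

Suppose that $\tau(0)\ne0$. For $a=\lambda$ we have $\rho=\nu=\tau(0)\lambda$ and $\nu=\lambda\tau(\nu)$, so $\tau$ is constant. For $a=\lambda+\eps_1z^x+\eps_2z^{-x}$ with $x\ne0$ the solution is then
\[
F=z^\nu\Big(1+\eps_1\frac{K(\nu+x,\nu)}xz^x-\eps_2\frac{K(\nu-x,\nu)}xz^{-x}+\cdots\Big).
\]
The coefficient of $\eps_1\eps_2z^\nu$ in \eqref{de} shows that the polynomial $K(\nu,\nu+x)K(\nu+x,\nu)$ is invariant under $\nu\mapsto\nu-x$. It is therefore independent of $\nu$, and so is its factor $K(\nu+x,\nu)$, contrary to $K\notin\Q[i]$.

Hence $\tau(0)=0$, and for every small $a$ equation \eqref{de} has a solution $F$ with $F-1$ small. Every other power series solution is $F$ times a series independent of~$z$. Indeed, a solution $\phi$ with $\langle\phi\rangle=0$ must vanish, since $\theta$ would annihilate its lowest term.

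\smallskip\noindent
\emph{Step \textup2. If $\tau$ is not proportional to $t$, then $K$ is of type~$4$.}
Put
\[
H(n,m)=c(n)K(n,m)+c(m)K(-m,-n),
\]
and write $c=f/e$ with coprime even polynomials. If $H=0$, then $e(n)f(m)$ divides $K$ and the quotient changes sign under $(n,m)\mapsto(-m,-n)$, so $K$ is of type~4. Suppose, for a contradiction, that $K$ is not of type~4. Then $H\ne0$.

Fix a transcendental number $\xi$, and put $\zeta=\eps z^\xi$ and $F=1+\zeta$. Define $A=\sum_{j\ge1}A_j\zeta^j$ by $B(A,F)=\zeta$, that is,
\begin{equation}
A_1K(\xi,0)=1,\quad A_jK(j\xi,0)+A_{j-1}K(j\xi,\xi)=0\quad\text{for}\;j\ge2.
\label{A}
\end{equation}
The operators $L_1=\theta-\xi B(A,\cdot\,)$ and $L_2=\tau(\theta)-\tau(\xi)B(A,\cdot\,)$ annihilate~$F$. Moreover,
\[
L:=L_1-\lambda L_2=\theta-B(a,\cdot\,)\quad\text{for}\;a=\lambda+(\xi-\lambda\tau(\xi))A,
\]
and $\xi L_2-\tau(\xi)L_1=\omega(\theta)$, where $\omega(t)=\xi\tau(t)-\tau(\xi)t\ne0$.

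These operators belong to the algebra of series $\sum_{j\ge0}\zeta^jX_j(\theta)$ with $X_j\in\CC(\theta)[[\lambda]]$, in which $\theta\zeta=\zeta(\theta+\xi)$. The adjoint for the pairing $\langle\phi\psi\rangle$ is given by $\theta^*=-\theta$ and $\zeta^*=\zeta$. Such a series is skew-adjoint exactly when $X_j(-\theta-j\xi)=-X_j(\theta)$ for all~$j$. The equation $L^*G=0$ has a unique solution $G=\sum_{j\ge0}G_j\zeta^j$ with $G_0=1$ and $G_j\in\CC[[\lambda]]$.

Apply Step~1 to $a+\eps_1b_1+\eps_2b_2$, where $b_j=z^{s_j}$. We obtain a solution $F+\eps_1F_1+\eps_2F_2+\eps_1\eps_2F_{12}+\cdots$, in which $LF_j=B(b_j,F)$ and $LF_{12}=B(b_1,F_2)+B(b_2,F_1)$. Pairing with $G$ gives
\begin{equation}
\langle G\,B(b_j,F)\rangle=0,\qquad
\langle G\,B(b_1,F_2)\rangle+\langle G\,B(b_2,F_1)\rangle=0.
\label{var}
\end{equation}
With $s_1=-j\xi$ the first relation becomes
\[
G_jK(-j\xi,0)+G_{j-1}K((1-j)\xi,\xi)=0\quad\text{for}\;j\ge1.
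\]
So $G$ does not depend on $\lambda$. It follows that $L_1^*G=L_2^*G=0$, and hence $\omega(-j\xi)G_j=0$. Since $G_1=-c(\xi)\ne0$, we get $\omega(-\xi)=0$, which means that $\tau$ is odd. Since $\tau$ is not proportional to $t$, we have $\omega(-2\xi)\ne0$. Thus $G_2=0$, and $G=1-c(\xi)\zeta$.

Define operators $P,Q$ by $Pb=B(b,F)$ and $\langle\phi\,Qb\rangle=\langle G\,B(b,\phi)\rangle$. Explicitly,
\begin{align*}
P&=K(\theta,0)+K(\theta,\xi)\zeta,\\
Q&=K(0,-\theta)-c(\xi)K(-\xi,-\theta)\zeta=c(\theta)P-H(\theta,\xi)\zeta.
\end{align*}
We have $PA=\zeta$, and $L_1^*G=0$ says that $QA=c(\xi)\zeta$. Therefore $A_jH((j+1)\xi,\xi)=0$ for all $j\ge1$. As $H\ne0$, the series $A$ is a polynomial in $\zeta$, of degree $\ell\ge1$ say. Now $K((\ell+1)\xi,\xi)=0$ by \eqref{A}, and $H((\ell+1)\xi,\xi)=0$. Hence $K(-\xi,-(\ell+1)\xi)=0$, that is,
\begin{equation}
K(t,(\ell+1)t)=0\quad\text{identically in}\;t.
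\label{line}
\end{equation}

For $s_j\notin\Z\xi$, the series $F_j$ equals $L^{-1}Pb_j$ up to a multiple of $F$, which does not contribute to \eqref{var}. So the second relation in \eqref{var} says that $Q^*L^{-1}P$ is skew-adjoint. The same then holds for $Q(Q^*L^{-1}P)^{-1}Q^*=QP^{-1}L$. Comparing powers of $\lambda$, we see that $QP^{-1}L_1$ and $QP^{-1}\omega(\theta)$ are skew-adjoint.

Division with remainder gives $Q=qP+r$ and $L_1=PC+\tilde r$, where $q,r,\tilde r\in\CC(\theta)$ and $C=\sum_{j=0}^{\ell-1}C_j(\theta)\zeta^j$. Here $r\ne0$, since $H\ne0$. Up to polynomials in $\zeta$, our two skew-adjoint operators are $rP^{-1}\tilde r$ and $rP^{-1}\omega$. All coefficients of the series $rP^{-1}$ are non-zero. It follows that $\tilde r/\omega$ is invariant under $\theta\mapsto-\theta-j\xi$ for all large $j$, so it is periodic and hence constant. Thus the coefficients
\[
K(\theta,0)C_j(\theta)+K(\theta,\xi)C_{j-1}(\theta-\xi)
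\]
of $PC=L_1-\tilde r$ are polynomials in~$\theta$ (here $C_{-1}=C_\ell=0$). By induction, the denominator of $C_j$ divides $\prod_{k=0}^jK(\theta-k\xi,0)$. The coefficient with $j=\ell$ equals $-\xi A_\ell K(\theta,\theta-\ell\xi)$, and we conclude that
\begin{equation}
K(t,\xi)\quad\text{divides}\quad K(t,t-\ell\xi)\prod_{k=1}^{\ell}K(t-k\xi,0).
\label{div}
\end{equation}

Suppose that $K(t,jt)=0$ identically for an integer $j$ with $|j|\ge2$. Setting $t=\xi/j$ in \eqref{div} shows that the same holds for $1-\ell j$ in place of~$j$. If $\ell\ge2$, then $|1-\ell j|>|j|$, and starting from \eqref{line} we obtain infinitely many linear factors of~$K$. Therefore $\ell=1$.

Write $K=e_1(n)f_1(m)K^\circ$, where $K^\circ$ has no non-constant factor depending on only one of $i,m,n$. By \eqref{div}, $K^\circ(n,m)$ divides $K^\circ(n,i)$. So $K^\circ$ is invariant up to sign under the transposition of the first two entries of $(i,m,-n)$. The kernel $-K(-m,-n)$ is also balanced, as one sees by reversing the permutations in~$\Phi$, and it satisfies all our assumptions on~$K$. The same argument applied to it gives the invariance of $K^\circ$, up to sign, under the transposition of the first and last entries. These transpositions generate $\mathfrak S_3$, so $K^\circ(-m,-n)=\pm K^\circ(n,m)$. The sign is minus, because $\tau$ is odd and $e_1(0)f_1(0)\ne0$. Then $c(t)$ is proportional to $f_1(-t)/e_1(t)$. Using $c(m)=c(-m)$, we find that $H$ is proportional to
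\[
f_1(-n)f_1(m)\big(K^\circ(n,m)+K^\circ(-m,-n)\big)=0,
\]
which is the desired contradiction.

\smallskip\noindent
\emph{Step \textup3. A functional equation in the remaining case.}
After scaling we may now assume that $\tau(t)=t$. Then \eqref{de} reads $B(b,F)=0$ with $b=1-a$. In terms of $v=\theta b/b$ it becomes
\[
\rho=-\sum_{j\ge1,\,l\ge0}t_{jl}\big((\theta+v)^j1\big)\big((\theta+\rho)^l1\big).
\]
Iteration gives a series $\rho=\tilde\rho[v]$ of differential polynomials in~$v$. Its linear term satisfies $\langle\tilde\rho_1[v]\rangle=\mu\langle v\rangle$, where $\mu=-t_{10}\in\Q$. If $v=\sum_j\eps_jz^{x_j}$ with all $x_j\ne0$, we can take $b=\exp\theta^{-1}v$, and \eqref{nu} gives $\langle\tilde\rho[v]\rangle=0$. So \eqref{pol} applies to $\tilde\rho$, and $\langle\tilde\rho[v]\rangle=\mu\langle v\rangle$ for all small~$v$. In particular, for $b=z^\lambda(1+\eps_1z^s+\eps_2z^{-s})$ with $s\ne0$, the equation $B(b,F)=0$ has a solution
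\[
F=z^{\mu\lambda}(1+E_1\eps_1z^s+E_2\eps_2z^{-s}+\cdots).
\]

Regard $K$ as the function $T(x,y,w)=K(-w,y)$ on the plane $x+y+w=0$, so that $(x,y,w)=(i,m,-n)$. Put
\begin{gather*}
\kappa=(\kappa_1,\kappa_2,\kappa_3)=(1,\mu,-1-\mu),\\
\eta_1=(0,1,-1),\quad\eta_2=(-1,0,1),\quad\eta_3=(1,-1,0),
\end{gather*}
and $T_j^\pm=T(\lambda\kappa\pm s\eta_j)$. The coefficients of $1$, $\eps_1$, $\eps_2$ and $\eps_1\eps_2$ in $B(b,F)=0$ give
\[
T(\lambda\kappa)=0,\quad T_2^-+E_1T_1^+=0,\quad T_2^++E_2T_1^-=0,\quad E_1T_3^-+E_2T_3^+=0.
\]
By the first relation, $T=dS$ with $d=y-\mu x$ and a polynomial~$S$. All $\kappa_j$ are non-zero, since neither $m$ nor $n$ divides~$K$. The other three relations imply $T_1^+T_2^+T_3^+=-T_1^-T_2^-T_3^-$. As $d(\eta_j)=\kappa_j$, this means that
\begin{equation}
\prod_{j=1}^3S(\lambda\kappa+s\eta_j)=\prod_{j=1}^3S(\lambda\kappa-s\eta_j).
\label{fe}
\end{equation}
In addition, $S=1$ on the line $x=0$, because $\tau(t)=t$. If $S$ is constant, then $K$ is of type~3, so we assume that it is not.

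\smallskip\noindent
\emph{Step \textup4. Solution of \eqref{fe}.}
Use $(x,d)$ as coordinates. Let $\Gamma$ be the group of rational linear automorphisms of the plane that fix~$\kappa$. Its elements are
\[
[\beta,\delta]\colon(x,d)\mapsto(x+\beta d,\delta d),\quad\beta\in\Q,\;\delta\in\Q^\times.
\]
Put $\gamma_j=[\beta_j,\kappa_j]$ with $(\beta_1,\beta_2,\beta_3)=(0,-1,1)$, and $\sigma=[0,-1]$. Then
\[
[\beta,\delta]\gamma_j=[\beta_j+\beta\kappa_j,\delta\kappa_j],\qquad[\beta,\delta]\sigma=[-\beta,-\delta],
\]
and \eqref{fe} says that $\prod_jS\circ\gamma_j$ is invariant under~$\sigma$.

Let $Z$ be an irreducible factor of $S$, normalised so that $Z=1$ on $x=0$. Suppose that $Z$ is fixed by some $[\beta,\delta]\ne[0,1]$ with $\delta\ne-1$. This element is a shear or has $|\delta|\ne1$, so $Z$ is a polynomial in one linear form. The normalisation forces $Z\in\Q[x]$, which we have excluded. Hence the stabiliser of $Z$ has order at most~$2$. Consequently the multiplicity $o(\gamma)$ of $Z\circ\gamma$ in $S$ is a non-zero, non-negative function on $\Gamma$ with finite support. By unique factorisation,
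\begin{equation}
\sum_{j=1}^3o(\gamma\gamma_j^{-1})=\sum_{j=1}^3o(\gamma\sigma\gamma_j^{-1})\quad\text{for all}\;\gamma\in\Gamma.
\label{mult}
\end{equation}

Suppose first that the $\kappa_j$ are distinct. They are proportional to three pairwise coprime integers with sum zero, at most one of which is~$\pm1$. Therefore $|\kappa_2|$ and $|\kappa_3|$ are multiplicatively independent, and a homomorphism $\chi\colon\Q^\times\to\mathbb R_{>0}$ can take any prescribed positive values at $\kappa_2$ and~$\kappa_3$. The line $1+\kappa_2X+\kappa_3Y=0$ meets the diagonal only at $(1,1)$. Choosing a nearby point of this line, we obtain $\chi$ with
\[
\sum_j\kappa_j\chi(\kappa_j)=0\quad\text{and}\quad\sum_j\beta_j\chi(\kappa_j)=\chi(\kappa_3)-\chi(\kappa_2)\ne0.
\]
The function $\psi([\beta,\delta])=\beta\chi(\delta)$ satisfies $\psi(\gamma\sigma)=-\psi(\gamma)$. Multiplying \eqref{mult} by $\psi(\gamma)$ and summing over $\Gamma$ gives
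\[
0=\sum_\gamma o(\gamma)\sum_{j=1}^3\psi(\gamma\gamma_j)
=\big(\chi(\kappa_3)-\chi(\kappa_2)\big)\sum_{\gamma=[\beta,\delta]}o(\gamma)\chi(\delta).
\]
This is impossible, since the last sum is positive.

Thus two of the $\kappa_j$ coincide, and the third, say $\kappa_r$, is $-2$ times their common value. Let $\iota\in\Gamma$ be the transposition of the two corresponding coordinates among $x,y,w$. It maps the set $\{\eta_j\}$ to $\{-\eta_j\}$, so $\{\gamma_j\sigma\}=\{\iota\gamma_j\}$. With $\Delta(\gamma)=o(\gamma)-o(\gamma\iota)$, equation \eqref{mult} becomes $\sum_j\Delta(\gamma\gamma_j^{-1})=0$. If $\Delta\ne0$, choose $\gamma'=[\beta,\delta]$ in its support with $|\delta|$ maximal, and take $\gamma=\gamma'\gamma_r$. The two terms with $j\ne r$ vanish, because their arguments have $2|\delta|$ in place of $|\delta|$. This leaves $\Delta(\gamma')=0$, a contradiction.

Hence $\Delta=0$ for every $Z$, that is, $S\circ\iota=S$. The possible values $\mu=-\frac12$, $-2$, $1$ give $d=\frac12(n+m)$, $n+i$, $m-i$, and the symmetry says that $S$ lies in $\Q[i,nm]$, $\Q[m,ni]$, $\Q[n,mi]$, respectively. Since $S=1$ for $i=0$, the kernel $K$ is of type 4, 5 or~6.
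\end{proof}

\begin{remark}
\autoref{main} concerns families over $\Z$. It does not classify individual recursions with integral solutions, a problem of the kind studied in \cite{Za09}. For example, the solution of
\[
nu_n=(n^2-2)(n^2-3)(n^2-6)u_{n-1},\quad u_0=1,
\]
lies in $\Z[\frac16]$, because one of $2,3,6$ is a square in $\Z_p$ for every prime $p\ge5$. This recursion belongs to none of the six types, since in each of them $K(n,n-1)$ has a rational root.
\end{remark}

\begin{remark}
The cancellation behind \autoref{th1}, and behind the theorem of \cite{FRZ26} that it extends, has a classical counterpart for the Korteweg--de Vries hierarchy. See the quadratic identity for the diagonal of the resolvent in \cite{GD75}, and Lenard's lemma on pairs of skew-adjoint operators \cite[Lemma~5.2]{Ka15}. In that language, a kernel is balanced when every non-linear term of $\rho[a]$ is a total derivative. \autoref{bal} describes the bidifferential operators $B$ with constant rational coefficients that can have this property.
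\end{remark}

\end{document}
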